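\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Optimal measurement-only pooling in hybrid quantum-classical convolutional neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pooling layers for hybrid quantum-classical convolutional neural networks (QCCNNs) have so far been ranked by training them on benchmark data. Such rankings depend on the dataset, and circuit metrics have not explained them. This work compares pooling techniques through guarantees that hold for every dataset. We construct a pooling layer that uses only single-qubit mid-circuit measurements and classical feed-forward, and that reproduces exactly the feature map of any quantum kernel on $n$ qubits after a rescaling by at most $\sqrt{(3^n+1)/2}$. It therefore matches the accuracy of any other pooling circuit without using an entangling gate. The previous guarantee for single-qubit measurements was $2^n$, and we show that the base $\sqrt3$ is optimal, already on images in the higher-order encoding. This also determines the exponent of $n$-qubit data hiding against local operations and classical communication. Without feed-forward we obtain $12^{n/4}$, whereas ancilla-based and modular pooling need $2^n$ up to polynomial factors. Finally, we prove that the best factor available at asymptotic effective dimension $r$ is $2^n/\sqrt r$, up to $O(\sqrt{\log r})$, once $r$ exceeds a fixed polynomial in $n$.
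\end{abstract}

\section{Introduction}

Quantum machine learning on present hardware relies on small variational circuits embedded in classical models. Two-qubit gates are a main source of error on this hardware, while several platforms can now measure a qubit during a circuit and adapt later gates to the outcome. It is thus useful to know which parts of a model can be built from measurements alone.

In a hybrid quantum-classical convolutional neural network (QCCNN), a small window moves over an image and each patch is encoded into a few qubits. A pooling circuit reduces these qubits to one number, which is passed to a classical network. Monnet et al.~\cite{monnet} compared four ways of doing this on breast ultrasound images: mid-circuit measurements, an ancilla qubit, modular blocks and qubit selection. A modular circuit reached the best validation accuracy, and a mid-circuit measurement circuit fitted the training data best. They left open what makes one design better than another, and whether the effective dimension (ED) is related to performance.

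In this work, we ask how well a pooling technique can imitate an \emph{arbitrary} quantum kernel. The classical layers can absorb a constant factor in a feature, so the relevant quantity is the factor $\Gamma$ that is needed in the worst case. We call it the cost of the technique. It is also the largest factor by which the technique can fall short of the best quantum circuit in separating the means of two classes of patches.

Our contributions are the following:
\begin{itemize}
\item We give an explicit mid-circuit measurement pooling with cost at most $\sqrt{(3^n+1)/2}$, and prove that no pooling without entangling operations is better by more than a factor $O(\sqrt{n\log n})$.
\item We bound the cost of general versions of the other three techniques, which yields a ranking that does not depend on the dataset.
\item We determine, up to a logarithmic factor, the best cost that is attainable at a given effective dimension.
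\end{itemize}
Section~\ref{related} discusses related work, and section~\ref{background} fixes the model and provides two lemmas. The pooling techniques are analyzed in section~\ref{pooling} and the effective dimension in section~\ref{ed}. Section~\ref{ccl} concludes.

\section{Related Work}\label{related}

Pooling by measurement was proposed in~\cite{cong}, pooling by two-qubit blocks was benchmarked in~\cite{hur}, and hybrid convolutional layers go back to~\cite{henderson}. Studies after~\cite{monnet} proposed further architectures and evaluated them numerically~\cite{roeseler,yurtseven}. The follow-up~\cite{monnet2} again found no clear correlation between circuit metrics and accuracy. The works in~\cite{abbas,xu} relate the Fisher information to generalization, whereas we relate it to the separation that a circuit can achieve at all.

Our cost is a data-hiding ratio in the sense of~\cite{mww,lpw}. For two parties, Li~\cite{li} recently determined this ratio exactly under local operations and classical communication (LOCC), by showing that the bipartite separable ball consists of LOCC measurements. For $n$ parties, the dimension-free estimate of Lancien and Winter~\cite{lw} gives $6^n$ on qubits. The best bound we know for measurements that can be performed qubit by qubit is $2^n$. It comes from sampling Pauli strings, as in direct fidelity estimation~\cite{flammia}.

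The closest result to ours is due to Gurvits and Barnum~\cite{gb}, who proved that $I+A$ is fully separable whenever $\|A\|_2^2\le 2^n/(3^{n-1}+1)$. This radius is optimal up to a polynomial~\cite{as} and in fact up to a constant~\cite{hildebrand}. It gives a ratio of order at most $3^{n/2}$ for \emph{separable} measurements. However, separable measurements cannot in general be carried out by LOCC~\cite{bennett}, so this result does not provide a pooling circuit. We reach the same order with one pass of single-qubit projective measurements. Our induction over Euclidean norms is in the spirit of~\cite{gb}, and our choice of measurement axes resembles the one in~\cite{walgate}.

The square-root law of section~\ref{ed} is a quantum analogue of the classical trade-off between circuit size and distinguishing advantage~\cite{dtt}. That small families of quantum measurements fail on some states is known~\cite{al,brandao}. Our lower bound depends on the Fisher rank instead of the size of the family, and comes with a matching construction.

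\section{Background}\label{background}

This section describes the data, the networks and the figure of merit. We write $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$ for the trace, Hilbert--Schmidt and operator norms. A Hermitian operator on $n\ge2$ qubits is expanded in Pauli strings as $O=\sum_P o_PP$, so that $|o|^2=\sum_Po_P^2=2^{-n}\|O\|_2^2$. We set $\sigma=(X,Y,Z)$.

\subsection{Dataset}

We report no experiments and make no assumption on the images. A patch is a vector $x\in[-1,1]^n$, with $n=4$ for the $2\times2$ windows of~\cite{monnet}. As in that work, it is mapped by the higher-order encoding~\cite{havlicek} to the state $\rho(x)$ with vector
\[
\exp\Big(-\frac{i\pi}{2}\Big[\sum_i x_iZ_i+\sum_{i<j}x_ix_jZ_iZ_j\Big]\Big)|+\rangle^{\otimes n}.
\]
Two classes of patches have mean states $\rho_+$ and $\rho_-$. All upper bounds below hold for any encoding, and the lower bounds hold already for this one.

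\subsection{QCCNNs and the cost of a pooling technique}

Any circuit that acts on $\rho(x)$ and outputs a number in $[-1,1]$ has expectation value $f_O(x)=\tr[O\rho(x)]$ for a Hermitian $O$ with $\|O\|\le1$. We call $O$ a \emph{kernel}. This covers all pooling circuits, as well as each output of a quantum convolution without pooling. A QCCNN applies a classical network to the values of a few functions $f_O$ on all patches.

A \emph{pooling technique} is a compact set $\cF$ of kernels. We always include the constant kernel $I$, which corresponds to a bias. The \emph{cost} $\Gamma(\cF)$ is the least $\Gamma$ such that every kernel $O$ satisfies
\[
f_O=\sum_jw_jf_{O_j},\qquad O_j\in\cF,\qquad \sum_j|w_j|\le\Gamma
\]
for some finite sum. One circuit realizes this sum by drawing $j$ with probability proportional to $|w_j|$. By Hoeffding's inequality, $2\Gamma^2\epsilon^{-2}\ln(2/\eta)$ shots then give $f_O(x)$ to accuracy $\epsilon$ with probability $1-\eta$.

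For Hermitian $\Delta$, let $\mu_\cF(\Delta)=\max_{O\in\cF}|\tr(O\Delta)|$. For $\Delta=\rho_+-\rho_-$, this is the largest gap between the class means of a pooled feature. Unrestricted circuits achieve the gap $\|\Delta\|_1$.

\begin{lemma}\label{lem:span}
The real span $\cS$ of the states $\rho(x)$ is spanned by $I$ and the set $\cP$ of the $4^n-2^n$ Pauli strings that contain an $X$ or a $Y$. Every traceless $\Delta\in\cS$ is a multiple of $\rho_+-\rho_-$ for two finitely supported distributions of patches. Moreover,
\begin{equation}\label{eq:dual}
\Gamma(\cF)=\sup_{0\ne\Delta\in\cS}\|\Delta\|_1/\mu_\cF(\Delta).
\end{equation}
\end{lemma}

\begin{proof}
Label the computational basis by $z\in\{\pm1\}^n$. Then $\rho(x)_{zz'}=2^{-n}e^{-iQ_{zz'}(x)}$, where $2Q_{zz'}(x)/\pi$ equals
\[
\sum_i(z_i-z_i')x_i+\sum_{i<j}(z_iz_j-z_i'z_j')x_ix_j .
\]
For $z\neq z'$ these polynomials are nonzero and pairwise distinct. Indeed, the linear part determines the set $D$ where $z$ and $z'$ differ, and $z$ on $D$. For $i\in D$ and $j\notin D$, the coefficient $2z_iz_j$ then determines $z_j$.

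On a generic line $x=su$, the polynomials remain nonzero and distinct, and have the form $\alpha s+\beta s^2$. At $s=e^{i\pi/4}R$, the modulus of $e^{-i(\alpha s+\beta s^2)}$ is $e^{\beta R^2+\alpha R/\sqrt2}$. These growth rates as $R\to\infty$ are distinct, so by analyticity the functions $e^{-iQ_{zz'}}$, $z\ne z'$, and $1$ are linearly independent on $[-1,1]^n$. Hence $f_A=0$ exactly when $A$ is diagonal and traceless, which identifies $\cS$.

If $\Delta=\sum_ja_j\rho(x_j)$ is traceless, then $\sum_ja_j=0$, and the signs of the $a_j$ define the two classes. Finally, $f_O$ determines and is determined by the orthogonal projection of $O$ onto $\cS$. The projections of the set of all kernels and of the convex hull of $\pm\cF$ are compact and convex, with support functions $\|\cdot\|_1$ and $\mu_\cF$ on $\cS$. Comparing these gives~\eqref{eq:dual}.
\end{proof}

\subsection{A tool for lower bounds}

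For $\cQ\subseteq\cP$ and $g\in\mathbb R^\cQ$, put $\Delta_g=\sum_{P\in\cQ}g_PP$. By Lemma~\ref{lem:span}, $\Delta_g$ comes from an actual pair of classes. The next lemma combines the fourth-moment method used in~\cite{mww} with Barvinok's idea of estimating a maximum by a high moment~\cite{barvinok}.

\begin{lemma}\label{lem:lower}
Let the entries of $v:\mathbb R^p\to\mathbb R^\cQ$ be trigonometric polynomials of degree at most $L\ge1$ in each variable. Suppose that $|v|\le1$, that the Jacobian of $v$ has rank at most $r\ge1$ everywhere, and that
$\mu_\cF(\Delta_g)\le2^n\max_\theta|\langle g,v(\theta)\rangle|$ for all $g$. Then
\[
\Gamma(\cF)^2\ge\frac{|\cQ|}{12\,r\lceil\log_2(4rL)\rceil}.
\]
\end{lemma}

\begin{proof}
Let $g$ be standard Gaussian, $M=|\cQ|$ and $\tau=2^{-n}\tr$. We have $\E\,\tau(\Delta_g^2)=M$. Each of the three Wick pairings in $\E\,\tau(\Delta_g^4)$ is a sum of $M^2$ signs, so $\E\,\tau(\Delta_g^4)\le3M^2$. H\"older's inequality gives
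\begin{equation}\label{eq:flat}
\E\|\Delta_g\|_1\ge2^n\sqrt{M/3}.
\end{equation}

Let $\ell=\lceil\log_2(4rL)\rceil$ and $k=r\ell$. Let $\mathcal V$ be the span of the functions $\langle g,v(\cdot)\rangle^{2k}$, and $H=\dim\mathcal V$. Choose $\theta_0$ where the Jacobian has its maximal rank $r'\le r$, and $r'$ coordinates whose columns are independent there. Fixing the other coordinates defines a slice through $\theta_0$. By the constant rank theorem, all values of $v$ near $\theta_0$ are also taken on this slice. A polynomial in $v$ that vanishes on the slice thus vanishes near $\theta_0$, and hence everywhere. So $\mathcal V$ embeds into the trigonometric polynomials of degree at most $2kL$ in each of $r'$ variables, and $H\le(4kL+1)^r$.

Take a basis $(\phi_a)$ of $\mathcal V$ and points $\theta_1,\dots,\theta_H$ that maximize $|\det(\phi_a(\theta_b))|$. By Cramer's rule, $|\phi(\theta)|\le\sum_b|\phi(\theta_b)|$ for all $\phi\in\mathcal V$ and all $\theta$. Therefore
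\[
\E\max_\theta\langle g,v(\theta)\rangle^{2k}\le H\,(2k-1)!!\le Hk^k .
\]
Since $H^{1/2k}\le(2^\ell\ell+1)^{1/2\ell}\le2$, Jensen's inequality gives $\E\,\mu_\cF(\Delta_g)\le2^{n+1}\sqrt{r\ell}$. Now take expectations in $\|\Delta_g\|_1\le\Gamma\mu_\cF(\Delta_g)$ and use~\eqref{eq:flat}.
\end{proof}

\section{Guarantees for quantum pooling layers}\label{pooling}

We take up the four techniques of~\cite{monnet} in turn, and allow each of them a general choice of its settings.

\subsection{Mid-circuit measurement}

In the circuit of~\cite{monnet}, each outcome triggers fixed rotations on the later qubits, and there is one CNOT gate. We remove the CNOT and let each rotation depend on the whole measurement record. In a protocol of $\cF_{\rm mid}$, the qubits are measured once each, in the order $1,\dots,n$, along axes that depend on the earlier outcomes. The output is a function of the record with values in $[-1,1]$. Classical randomness may be used, since it changes neither $\mu$ nor $\Gamma$.

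\begin{theorem}\label{thm:mid}
For every Hermitian $O$ there is such a protocol whose output, multiplied by
\[
\gamma=\sqrt{(3^n+1)/2}\;|o|,
\]
has mean $\tr(O\rho)$ on every state $\rho$. In particular, $\Gamma(\cF_{\rm mid})\le\sqrt{(3^n+1)/2}$.
\end{theorem}

\begin{proof}
Let $\mathcal A_t$ be the real span of the $t$-qubit Pauli strings whose last factor is not $I$. We give it the Euclidean norm
\[
N(O)^2=\sum_Pw(P_1)\cdots w(P_{t-1})\,o_P^2,
\]
with $w(I)=3/2$ and $w(X)=w(Y)=w(Z)=3$. We show by induction that each $O\in\mathcal A_t$ has a protocol with mean $\tr(O\rho)$ and real outputs of modulus at most $N(O)$.

For $t=1$ we have $O=b\cdot\sigma$. We measure along $b$ and output $\pm|b|$.

For $t\ge2$, write $O=I\otimes A+\sum_{i=1}^3\sigma_i\otimes B_i$ with $A,B_i\in\mathcal A_{t-1}$. Then
\[
N(O)^2=\tfrac32N(A)^2+3\sum_iN(B_i)^2 .
\]
Let $c\in\mathbb R^3$ have entries $\langle A,B_i\rangle$, in the inner product of $N$. Choose an orthonormal frame $u_1,u_2,u_3$ of $\mathbb R^3$ with $u_2$ and $u_3$ perpendicular to $c$. Put
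\[
C_j=\sum_i(u_j)_iB_i,\qquad A_1=0,\qquad A_2=A_3=A/2 .
\]
With the projectors $\Pi_{j,s}=(I+s\,u_j\cdot\sigma)/2$, we obtain
\begin{equation}\label{eq:split}
O=\sum_{j=1}^3\sum_{s=\pm1}\Pi_{j,s}\otimes(A_j+sC_j).
\end{equation}
By the choice of frame, $\langle A_j,C_j\rangle=0$ for all three $j$. Hence $\nu_j=N(A_j+sC_j)$ does not depend on $s$, and
\[
\sum_j\nu_j^2=\tfrac12N(A)^2+\sum_iN(B_i)^2=\tfrac13N(O)^2 .
\]
By Cauchy--Schwarz, $\nu=\nu_1+\nu_2+\nu_3\le N(O)$.

If $\nu=0$, then $O=0$ and we output $0$. Otherwise we draw $j$ with probability $q_j=\nu_j/\nu$ and measure the first qubit along $u_j$. On outcome $s$, we run the protocol for $(A_j+sC_j)/q_j$ on the remaining qubits. This operator has norm $\nu$, so all outputs are bounded by $N(O)$. The mean is $\tr(O\rho)$ by~\eqref{eq:split}. This completes the induction.

For general $O$, write $O=o_II+\sum_{t=1}^nO_t$. Here $O_t$ collects the strings whose last non-identity factor is at position $t$, and we call its coefficient vector $o^{(t)}$. Then $N(O_t)\le3^{(t-1)/2}|o^{(t)}|$, and Cauchy--Schwarz gives
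\[
|o_I|+\sum_tN(O_t)\le\Big(1+\sum_{t=1}^n3^{t-1}\Big)^{1/2}|o|=\gamma .
\]
We choose one of the $n+1$ terms with probability proportional to its bound, run its protocol, and divide the output by that probability. The result has the right mean and modulus at most $\gamma$. For a kernel, $|o|\le\|O\|\le1$.
\end{proof}

The protocol needs no optimization. Given the coefficients of $O$, each axis is found from a few inner products, with $O(4^n)$ arithmetic operations per shot in total.

\begin{corollary}\label{cor:replace}
In any QCCNN, each kernel can be replaced by a mid-circuit measurement pooling with no entangling gate after the encoding, rescaled by at most $\sqrt{(3^n+1)/2}$. The feature maps, as expectation values, remain the same functions of the image and of the trainable parameters. Hence the predictions and accuracies on every dataset remain the same.
\end{corollary}

\begin{proof}
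Apply Theorem~\ref{thm:mid} to each kernel $O(\theta)$. The measurement axes are computed from $\theta$, so no trainable parameter is added.
\end{proof}

This applies in particular to the best network of~\cite{monnet}, the modular circuit Mod-c with a reported validation accuracy of $89.17\%$. For $n=4$, the factor is at most $\sqrt{41}<6.41$, compared with the guarantee $2^4=16$ of Pauli sampling.

We next show that the growth rate cannot be improved. Let $\cF_{\rm sep}$ consist of the kernels for which both operators $(I\pm O)/2$ are fully separable. It contains every pooling without entangling operations, including those with weak measurements and many rounds of feed-forward.

\begin{theorem}\label{thm:converse}
We have
\[
\frac{3^n-1}{24\,n\lceil\log_28n\rceil}\le\Gamma(\cF_{\rm sep})^2\le\Gamma(\cF_{\rm mid})^2\le\frac{3^n+1}{2}.
\]
\end{theorem}

\begin{proof}
Only the first inequality is left. Following the random-tensor argument of~\cite{as}, take $\cQ=\{X,Y,Z\}^n\setminus\{Z^{\otimes n}\}$. Each $O\in\cF_{\rm sep}$ can be written as $\sum_a\pm\lambda_a\Pi_a$, with pure product states $\Pi_a$, weights $\lambda_a\ge0$ and $\sum_a\lambda_a\Pi_a=I$. Thus $\sum_a\lambda_a=2^n$. If $\Pi_a$ has Bloch vectors $e_1,\dots,e_n$, then $\tr(\Pi_a\Delta_g)=\langle g,v\rangle$, where $v$ is the restriction of $e_1\otimes\dots\otimes e_n$ to $\cQ$. In spherical coordinates, Lemma~\ref{lem:lower} applies with $r=2n$ and $L=1$.
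\end{proof}

Theorem~\ref{thm:mid} holds for arbitrary states. The two theorems therefore show that the data-hiding ratio of $n$ qubits against LOCC, one-way or not, is $3^{n/2}$ up to a factor $O(\sqrt{n\log n})$.

Theorem~\ref{thm:mid} also shows that the measurement $\{(I\pm A)/2\}$ is one-way LOCC whenever $\|A\|_2^2\le2^{n+1}/(3^n+1)$. Hildebrand~\cite{hildebrand} proved that the separable ball around $I/2^n$ has squared radius at most $2^{2-n}/(3^n+1)$. Rescaling by $2^n$ shows that the coefficient of $|o|$ in Theorem~\ref{thm:mid} is within a factor $\sqrt2$ of optimal for every $n$.

\subsection{Ancilla qubit and controlled gates}

Here an ancilla in the state $|+\rangle$ is the target of one CY or CZ gate from each data qubit, and is then measured in the $X$ basis. Both $Y$ and $Z$ exchange $|+\rangle$ and $|-\rangle$ up to phases. Both variants therefore measure the parity $Z^{\otimes n}$ of the data qubits, which explains why their accuracies in~\cite{monnet} coincide.

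The layer before the parity measurement consists of $R_X$ rotations followed by CNOT gates. Since CNOT gates map $Z$-strings to $Z$-strings, the kernel is a product of factors $\cos\theta_i\,Z+\sin\theta_i\,Y$ on a fixed set of qubits. It is orthogonal to $X\otimes I^{\otimes(n-1)}\in\cS$, so the cost of this circuit is infinite. We therefore allow free axes and a free choice of qubits. Let $\cF_{\rm anc}$ consist of all products whose factors are $I$ or $e\cdot\sigma$ with $|e|=1$.

\begin{proposition}\label{prop:anc}
$\displaystyle\frac{4^n-2^n}{36\,n\lceil\log_212n\rceil}\le\Gamma(\cF_{\rm anc})^2\le4^n$.
\end{proposition}

\begin{proof}
The family contains all Pauli strings, and $\sum_P|o_P|\le2^n|o|$. For the lower bound, each coefficient vector has the form $\bigotimes_i(\cos\alpha_i,\sin\alpha_i\,e_i)$. Restrict it to $\cQ=\cP$ and apply Lemma~\ref{lem:lower} with $r=3n$ and $L=1$.
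\end{proof}

\subsection{Modular quantum pooling blocks}

Let $\cF_{\rm mod}$ be given by a fixed binary tree of $n-1$ blocks. Each block applies an arbitrary two-qubit unitary and discards one qubit, and the last qubit is measured. This includes the three modular circuits of~\cite{monnet}.

\begin{proposition}\label{prop:mod}
$\displaystyle\frac{4^n-2^n}{180\,n\lceil\log_260n\rceil}\le\Gamma(\cF_{\rm mod})^2\le4^n$.
\end{proposition}

\begin{proof}
The tree can measure any Pauli string, by rotating its factors to $Z$ and collecting their parity with CNOT and SWAP gates. This gives the upper bound. Up to a phase, every two-qubit unitary is a product of $15$ Pauli rotations in a fixed pattern. So Lemma~\ref{lem:lower} applies to $v=(o_P)_{P\in\cP}$ with $r=15n$ and $L=1$.
\end{proof}

In the worst case, modular blocks thus gain at most a polynomial factor over measuring a single Pauli string.

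\subsection{Fixed measurements with classical postprocessing}

In $\cF_{\rm post}$, each qubit is measured along an axis fixed in advance, and the output is any function of the outcomes with values in $[-1,1]$. The qubit selection of~\cite{monnet} is a special case, because its CNOT gates only compute a parity of such outcomes. An activation applied to the expectation value belongs to the classical network.

\begin{theorem}\label{thm:post}
Every Hermitian $\Delta$ satisfies $\|\Delta\|_1\le12^{n/4}\mu_{\rm post}(\Delta)$. Hence $\Gamma(\cF_{\rm post})\le12^{n/4}<1.862^n$.
\end{theorem}

\begin{proof}
Let $a=1/\sqrt3$ and $b=a-a^2$. For $e$ uniform on the unit sphere, $\alpha\in\mathbb R$ and $\beta\in\mathbb R^3$, we claim that
\begin{equation}\label{eq:kh}
(\E|\alpha+\beta\cdot e|)^2\ge a\alpha^2+b|\beta|^2 .
\end{equation}
If $|\alpha|\ge|\beta|$, the left side is $\alpha^2$, and $a+b\le1$. Otherwise, normalize $|\beta|=1$. Then $\beta\cdot e$ is uniform on $[-1,1]$, the mean is $(1+\alpha^2)/2$, and the two sides of~\eqref{eq:kh} differ by $((1+\alpha^2)/2-a)^2\ge0$.

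Now let $G=\sum_Qg_Q\prod_ie_{i,Q_i}$ be a multi-affine function of $m$ independent uniform unit vectors. Here $Q$ runs over Pauli strings and $e_{i,I}=1$. Apply~\eqref{eq:kh} to one vector, move the remaining expectation inside the Euclidean norm by Jensen's inequality, and repeat. With $|Q|$ the number of non-identity factors, this gives
\begin{equation}\label{eq:khm}
(\E|G|)^2\ge\sum_Qa^{m-|Q|}b^{|Q|}g_Q^2 .
\end{equation}

Put $d_P=\tr(P\Delta)$ and $G(e)=\sum_Pd_P\prod_ie_{i,P_i}$. The best postprocessing takes the sign of $G$ at the observed outcome, so
\[
\mu_{\rm post}(\Delta)=\max_e\E_z|G(z_1e_1,\dots,z_ne_n)|
\]
with $z$ uniform in $\{\pm1\}^n$. For a set $T$ of qubits, let $G_T$ contain the terms with $P_i\ne I$ for all $i\in T$. It is obtained by multiplying $G(z_1e_1,\dots,z_ne_n)$ by $\prod_{i\in T}z_i$ and averaging over these $z_i$. Hence, for all fixed axes on $T$, we have $\mu_{\rm post}(\Delta)\ge\E|G_T|$, where the other axes are uniformly random.

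We apply~\eqref{eq:khm} to this expectation and then average the squared inequality over uniform axes on $T$. We get $\mu_{\rm post}(\Delta)^2\ge\sum_Pd_P^2\prod_i\omega_i$, with weights
\[
\omega_i=\begin{cases}0\ \text{ if }P_i=I,\quad 1/3\ \text{ otherwise},& i\in T,\\ a\ \text{ if }P_i=I,\quad b\ \text{ otherwise},& i\notin T.\end{cases}
\]
Finally, we average over a uniformly random subset $T$. Since $b+1/3=a$, every weight averages to $a/2=12^{-1/2}$. It remains to use $\sum_Pd_P^2=2^n\|\Delta\|_2^2\ge\|\Delta\|_1^2$.
\end{proof}

We do not know whether feed-forward changes the worst-case exponent. On individual datasets, it can matter exponentially through the familiar locking of a measurement basis~\cite{locking}. For even $n$, take
\[
\Delta=(|0\rangle\langle0|\otimes X+|1\rangle\langle1|\otimes Y)^{\otimes n/2}\in\cS .
\]
With feed-forward, the gap is $\|\Delta\|_1=2^n$. With fixed axes $e,e'$, each pair contributes the factor $2\max(|e'_x+e'_y|,|e_z||e'_x-e'_y|)\le2\sqrt2$, so the gap is at most $2^{-n/4}\|\Delta\|_1$.

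\subsection{Review of the pooling options}

Table~\ref{tab} collects the bounds. For large $n$, mid-circuit measurements are exponentially cheaper than ancilla-based and modular pooling, although they use no entangling gate. They rely instead on classical control, which can select among exponentially many settings. Section~\ref{ed} shows that this many settings are necessary. The upper bounds are informative already at $n=4$, whereas the lower bounds become so only for larger patches.

\begin{table}[t]
\centering
\caption{Cost of the pooling techniques on $n$ qubits. Lower bounds are given up to absolute constants.}
\label{tab}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|}
\hline
Technique & Lower bound & Upper bound\\
\hline
Mid-circuit measurement & $3^{n/2}/\sqrt{n\log n}$ & $\sqrt{(3^n+1)/2}$\\
Ancilla qubit, free axes & $2^n/\sqrt{n\log n}$ & $2^n$\\
Modular blocks & $2^n/\sqrt{n\log n}$ & $2^n$\\
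Classical postprocessing & $3^{n/2}/\sqrt{n\log n}$ & $12^{n/4}$\\
\hline
\end{tabular}
\end{table}

\section{Effective dimension analysis}\label{ed}

We now turn to the hypothesis of~\cite{monnet} that a larger ED goes with better performance, and prove a worst-case form of it.

\subsection{The effective dimension}

Consider a circuit with kernel $O(\theta)$, $\theta\in\mathbb R^p$. It may contain any fixed gates, ancillas and measurements. We say that it has degree $L$ if $O(\theta)$ is a trigonometric polynomial of degree at most $L$ in each parameter. Pauli rotations with separate parameters give $L=1$, and controlled rotations give $L=2$ after rescaling the angle. Sharing a parameter among $s$ gates multiplies $L$ by $s$.

Write $f_\theta=f_{O(\theta)}$. For uniform $x$ and an output $y=\pm1$ with probability $(1+yf_\theta(x))/2$, the Fisher information matrix is
\[
F(\theta)=\E_x\left[\frac{\nabla_\theta f_\theta(x)\,\nabla_\theta f_\theta(x)^T}{1-f_\theta(x)^2}\right].
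\]
Where $f_\theta(x)=\pm1$, the gradient vanishes and the integrand is set to zero. The integrand is bounded by the Bernstein--Szeg\H{o} inequality. As the number of data samples grows, the ED converges to $\max_\theta\operatorname{rank}F(\theta)$~\cite{abbas}. We call this number the asymptotic ED.

\subsection{Metric and model performance}

\begin{theorem}\label{thm:ed}
\emph{(i)} Every circuit of degree $L$ with asymptotic ED at most $r\ge1$ satisfies
\[
\Gamma^2\ge\frac{4^n-2^n}{12\,r\lceil\log_2(4rL)\rceil}.
\]
\emph{(ii)} There are absolute constants $C$ and $c$ such that, for all $1\le k\le n$, some circuit of degree $1$ with at most $C(4^k+n^c)$ parameters has $\Gamma\le C\,2^{n-k}$.
\end{theorem}

\begin{proof}
(i) A direction $u$ lies in the null space of $F(\theta)$ exactly when $\partial_uf_\theta(x)=0$ for all $x$. By Lemma~\ref{lem:span}, this implies $\partial_uo_P(\theta)=0$ for all $P\in\cP$. The Jacobian of $v=(o_P)_{P\in\cP}$ therefore has rank at most $r$, and Lemma~\ref{lem:lower} applies.

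(ii) Put $K=2^k$, $\delta=2^{k-n}$, $t=2k$ and $\epsilon=2^{-nt}$. Local random circuits $V$ with $\operatorname{poly}(n,t,\log(1/\epsilon))$ two-qubit gates have a $t$-fold twirl within $\epsilon$ of the Haar twirl in diamond norm~\cite{bhh}. Let $U$ be a uniformly random Clifford unitary followed by $V$. Then $U$ retains this property and is also an exact $2$-design, since the Clifford group is one~\cite{dankert}.

All these unitaries fit in one brickwork circuit with $\operatorname{poly}(n)$ trainable two-qubit gates. Our architecture is this brickwork, followed by an arbitrary kernel on the first $k$ qubits. That kernel needs one ancilla and $O(4^k)$ rotations~\cite{sbm}.

Let $O$ be a traceless kernel and $W_U=\delta\,\tr_{k+1,\dots,n}(UOU^\dagger)$. The map $O\mapsto U^\dagger(W_U\otimes I)U$ is an orthogonal projection of rank $4^k-1$ on the traceless operators. By the $2$-design property and Schur's lemma,
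\[
\E\,U^\dagger(W_U\otimes I)U=qO,\qquad q=\frac{4^k-1}{4^n-1}\ge\frac34\delta^2 .
\]
Our architecture contains $U^\dagger(W_U\otimes I)U/\|W_U\|$ whenever $W_U\neq0$. Hence
\begin{equation}\label{eq:ach}
|\tr(O\Delta)|\le q^{-1}\,\E\|W_U\|\;\mu(\Delta).
\end{equation}

To bound $\E\|W_U\|$, first let $U$ be Haar distributed. A $\Lambda$-Lipschitz function on $U(2^n)$, in the Hilbert--Schmidt metric, exceeds its mean by $u$ with probability at most $\exp(-2^nu^2/12\Lambda^2)$~\cite{meckes}. For a unit vector $\psi\in\mathbb C^K$, the function $\langle\psi|W_U|\psi\rangle$ has mean zero. Its Lipschitz constant is at most $2\|\delta\,|\psi\rangle\langle\psi|\otimes I\|_2=2\sqrt\delta$. A $1/4$-net of the unit sphere with at most $81^K$ points then gives
\[
\Pr[\|W_U\|\ge2y\delta]\le2\cdot81^K e^{-Ky^2/48}.
\]
For $y\ge23$, this is at most $e^{-Ky^2/96}$. Since $t\le K$, integration yields $\E\|W_U\|^t\le(C_1\delta)^t$ with an absolute constant $C_1$.

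Next, $\tr W_U^t=\tr[(UOU^\dagger)^{\otimes t}R]$, where $R$ is $\delta^t$ times a cyclic shift of the $t$ retained registers. Passing from the Haar measure to our ensemble thus changes the mean of $\tr W_U^t$ by at most $\epsilon2^{nt}\delta^t=\delta^t$. As $t$ is even and $K^{1/t}=\sqrt2$,
\[
\E\|W_U\|\le\big(K(C_1\delta)^t+\delta^t\big)^{1/t}\le(\sqrt2\,C_1+1)\,\delta .
\]
Every kernel has the form $o_II+2O$ with $|o_I|\le1$ and $O$ a traceless kernel. So~\eqref{eq:ach} gives $\|\Delta\|_1\le C\delta^{-1}\mu(\Delta)$, and~\eqref{eq:dual} completes the proof.
\end{proof}

The asymptotic ED is at most the number of parameters. For $r$ between a fixed polynomial in $n$ and $4^n$, the best cost among circuits of degree $1$ with asymptotic ED at most $r$ therefore lies between $\Omega(2^n/\sqrt{r\log r})$ and $O(2^n/\sqrt r)$.

By part (i), any circuit with polynomial degree and polynomially many parameters has cost at least $2^n/\operatorname{poly}(n)$. This includes the mid-circuit scheme of~\cite{monnet}, extended to $n$ qubits with one angle per pair. Reaching the cost of Theorem~\ref{thm:mid} at polynomial degree requires an asymptotic ED of at least $(4/3)^n/\operatorname{poly}(n)$.

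A large ED is necessary for a low cost, but it is not sufficient. The postprocessing table of $\cF_{\rm post}$ alone gives rank at least $2^n$, since all strings in $\{I,X\}^n$ lie in $\cS$. Yet its cost is at least $3^{n/2}/\operatorname{poly}(n)$, while $O(2^{n/2})$ is attainable at rank $2^n$.

Moreover, the ED in~\cite{monnet} is divided by the number of parameters. Inserting $Z$ rotations just before the final $Z$ measurement makes $r/p$ arbitrarily small without changing any kernel. The normalized asymptotic ED therefore cannot determine what a circuit is able to express. This is consistent with the lack of correlation reported in~\cite{monnet,monnet2}.

\section{Conclusion}\label{ccl}

This work replaced the empirical comparison of pooling layers in QCCNNs by guarantees for all datasets. Mid-circuit measurements with feed-forward reproduce every quantum kernel exactly, and hence the accuracy of every other pooling, with no entangling gate after the encoding. Their cost has the optimal growth rate $3^{n/2}$, where $2^n$ was known before. Ancilla-based and modular pooling remain at $2^n$ up to polynomial factors, and the unnormalized effective dimension governs the best attainable cost through a square-root law.

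These are worst-case statements about noiseless circuits. They do not predict which architecture generalizes best on a particular dataset, and removing the entangling gates is paid for in shots and classical control. Two questions remain open: whether the factor $\sqrt{n\log n}$ in Theorem~\ref{thm:converse} can be removed, and where between $\sqrt3$ and $12^{1/4}$ the growth rate without feed-forward lies.

\begin{thebibliography}{99}\footnotesize
\bibitem{monnet} M. Monnet, H. Gebran, A. Matic-Flierl, F. Kiwit, B. Schachtner, A. Bentellis, J. M. Lorenz. Pooling techniques in hybrid quantum-classical convolutional neural networks. arXiv:2305.05603, 2023.
\bibitem{cong} I. Cong, S. Choi, M. D. Lukin. Quantum convolutional neural networks. \emph{Nat. Phys.} 15:1273, 2019.
\bibitem{hur} T. Hur, L. Kim, D. K. Park. Quantum convolutional neural network for classical data classification. \emph{Quantum Mach. Intell.} 4:3, 2022.
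\bibitem{henderson} M. Henderson, S. Shakya, S. Pradhan, T. Cook. Quanvolutional neural networks: powering image recognition with quantum circuits. \emph{Quantum Mach. Intell.} 2:2, 2020.
\bibitem{roeseler} P. R\"oseler et al. Efficient quantum convolutional neural networks for image classification: overcoming hardware constraints. arXiv:2505.05957, 2025.
\bibitem{yurtseven} E. Yurtseven. Parallel multi-circuit quantum feature fusion in hybrid quantum-classical convolutional neural networks for breast tumor classification. arXiv:2512.02066, 2025.
\bibitem{monnet2} M. Monnet et al. Understanding the effects of data encoding on quantum-classical convolutional neural networks. arXiv:2405.03027, 2024.
\bibitem{abbas} A. Abbas et al. The power of quantum neural networks. \emph{Nat. Comput. Sci.} 1:403, 2021.
\bibitem{xu} J. Xu, D. Zeng, J. Paisley, Q. Zhao. Beyond parameter count: a PAC-Bayesian view of Fisher complexity and generalization in quantum policies and value functions. arXiv:2607.06230, 2026.
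\bibitem{mww} W. Matthews, S. Wehner, A. Winter. Distinguishability of quantum states under restricted families of measurements with an application to quantum data hiding. \emph{Commun. Math. Phys.} 291:813, 2009.
\bibitem{lpw} L. Lami, C. Palazuelos, A. Winter. Ultimate data hiding in quantum mechanics and beyond. \emph{Commun. Math. Phys.} 361:661, 2018.
\bibitem{li} Z. Li. On optimal quantum data hiding and maximal separable ball. arXiv:2608.06308, 2026.
\bibitem{lw} C. Lancien, A. Winter. Distinguishing multi-partite states by local measurements. \emph{Commun. Math. Phys.} 323:555, 2013.
\bibitem{flammia} S. T. Flammia, Y.-K. Liu. Direct fidelity estimation from few Pauli measurements. \emph{Phys. Rev. Lett.} 106:230501, 2011.
\bibitem{gb} L. Gurvits, H. Barnum. Better bound on the exponent of the radius of the multipartite separable ball. \emph{Phys. Rev. A} 72:032322, 2005.
\bibitem{as} G. Aubrun, S. J. Szarek. Tensor products of convex sets and the volume of separable states on $N$ qudits. \emph{Phys. Rev. A} 73:022109, 2006.
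\bibitem{hildebrand} R. Hildebrand. Entangled states close to the maximally mixed state. arXiv:quant-ph/0702040, 2007.
\bibitem{bennett} C. H. Bennett et al. Quantum nonlocality without entanglement. \emph{Phys. Rev. A} 59:1070, 1999.
\bibitem{walgate} J. Walgate, A. J. Short, L. Hardy, V. Vedral. Local distinguishability of multipartite orthogonal quantum states. \emph{Phys. Rev. Lett.} 85:4972, 2000.
\bibitem{dtt} A. De, L. Trevisan, M. Tulsiani. Time space tradeoffs for attacks against one-way functions and PRGs. \emph{CRYPTO}, 2010.
\bibitem{al} G. Aubrun, C. Lancien. Locally restricted measurements on a multipartite quantum system: data hiding is generic. arXiv:1406.1959, 2014.
\bibitem{brandao} F. Brand\~ao, W. Chemissany, N. Hunter-Jones, R. Kueng, J. Preskill. Models of quantum complexity growth. \emph{PRX Quantum} 2:030316, 2021.
\bibitem{havlicek} V. Havl\'i\v{c}ek et al. Supervised learning with quantum-enhanced feature spaces. \emph{Nature} 567:209, 2019.
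\bibitem{barvinok} A. Barvinok. Estimating $L^\infty$ norms by $L^{2k}$ norms for functions on orbits. \emph{Found. Comput. Math.} 2:393, 2002.
\bibitem{locking} D. P. DiVincenzo et al. Locking classical correlations in quantum states. \emph{Phys. Rev. Lett.} 92:067902, 2004.
\bibitem{bhh} F. Brand\~ao, A. W. Harrow, M. Horodecki. Local random quantum circuits are approximate polynomial-designs. \emph{Commun. Math. Phys.} 346:397, 2016.
\bibitem{dankert} C. Dankert, R. Cleve, J. Emerson, E. Livine. Exact and approximate unitary 2-designs and their application to fidelity estimation. \emph{Phys. Rev. A} 80:012304, 2009.
\bibitem{sbm} V. V. Shende, S. S. Bullock, I. L. Markov. Synthesis of quantum-logic circuits. \emph{IEEE Trans. Comput.-Aided Des.} 25:1000, 2006.
\bibitem{meckes} E. Meckes, M. Meckes. Spectral measures of powers of random matrices. \emph{Electron. Commun. Probab.} 18(78), 2013.
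\end{thebibliography}

\end{document}
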